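# A parity proof of the Sun–Gutin–Ai theorem on good decompositions of digraph compositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Gutin and Ai determined which compositions $T[H_1,\dots,H_t]$, with $T$ strong and semicomplete and every $H_i$ of order at least two, have two arc-disjoint strong spanning subdigraphs. We give a short, self-contained proof in which both directions follow from one parity observation. The proof does not use semicompleteness, so it settles the problem for every strong digraph $T$. We also give short proofs of their two theorems on products, and remove a hypothesis from one of them.

## 1. Introduction

Digraphs are finite and have no loops or parallel arcs. Paths, walks and cycles are directed, and cycles of length two are allowed. A *good decomposition*, also called a strong arc decomposition, is a red–blue colouring of the arcs in which each colour forms a strong spanning subdigraph. To construct one, it is enough to colour some of the arcs in this way and then colour the rest arbitrarily.

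Let $T$ be a digraph on $\{1,\dots,t\}$. The *composition* $T[H_1,\dots,H_t]$ consists of disjoint digraphs $H_1,\dots,H_t$ together with all arcs from $H_i$ to $H_j$ for each arc $ij$ of $T$. A digraph is *semicomplete* if every two vertices are adjacent. We write $\vec C_n$ for the cycle of length $n$, $\vec P_2$ for a single arc, and $\overline K_n$ for $n$ vertices with no arcs.

The main theorem of Sun, Gutin and Ai is the following.

**Theorem 1** ([6, Theorem 2.3]). *Let $T$ be a strong semicomplete digraph of order $t\ge2$, and let each $H_i$ have at least two vertices. Then $T[H_1,\dots,H_t]$ has a good decomposition if and only if it is not isomorphic to any of*
$$\vec C_3[\overline K_2,\overline K_2,\overline K_2],\qquad \vec C_3[\vec P_2,\overline K_2,\overline K_2],\qquad \vec C_3[\overline K_2,\overline K_2,\overline K_3].$$

### Previous work

The proof in [6] takes a Hamiltonian cycle of $T$ from Camion's theorem [2] and applies three constructions for Hamiltonian $T$. It then treats five remaining cases. Several of these steps use explicit lists of arcs.

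Bang-Jensen, Gutin and Yeo [1] extended the characterization, still for semicomplete $T$, to allow parts $H_i$ with one vertex. Their proof uses Theorem 1. For arbitrary strong $T$ and parts of order at least two, Gutin and Sun [4] obtained a weaker conclusion: there are an out-branching and an in-branching that are arc-disjoint and have any prescribed common root. I know of no proof of Theorem 1 other than the original one.

### What is new

We prove the following more general theorem directly, with no Hamiltonicity theorem and no separate constructions for small digraphs.

**Theorem 2.** *Let $T$ be any strong digraph of order $t\ge 2$, let each $H_i$ have at least two vertices, and put*
$$s=\sum_{i=1}^t\bigl(|V(H_i)|-2+|A(H_i)|\bigr).$$
*Then $Q=T[H_1,\dots,H_t]$ has no good decomposition if and only if $T$ is an odd cycle and $s\le1$.*

Theorem 1 follows at once. The only semicomplete odd cycle is $\vec C_3$, and for this cycle the condition $s\le1$ gives exactly the three listed digraphs. Theorem 2 also contains the sufficient conditions of [6, Theorem 2.2(b),(c)]. To my knowledge, it is new.

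The tool is the double cover, familiar from the theory of voltage graphs [3]. Lemma 3 below is a case of the standard connectivity criterion for such covers (see, for example, [5, Proposition 4.1]), and we include its proof. Two ideas come from [6]: using parallel and crossed matchings along a cycle, and joining two cycles of one colour through extra arcs or vertices. The simplification comes from choosing matchings over all of $T$ at once, and from treating extra arcs and extra vertices as the same resource.

Section 2 contains the whole proof. Section 3 is independent of it and treats products.

## 2. Proof of Theorem 2

Choose a *pair* $P_i=\{x_i,y_i\}$ of vertices in each $H_i$. For an arc $ij$ of $T$, call the four arcs from $P_i$ to $P_j$ a *block*. It is the union of two perfect matchings, the *parallel* matching $\{x_ix_j,y_iy_j\}$ and the *crossed* matching $\{x_iy_j,y_ix_j\}$. The pairs and blocks form the *core* of $Q$. Call the vertices outside the core and the arcs inside the $H_i$ *spare*. Thus $s$ is the total number of spare vertices and spare arcs.

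For $S\subseteq A(T)$, let $D(S)$ be the spanning subdigraph of the core that uses the crossed matching for arcs in $S$ and the parallel matching for arcs in $\overline S=A(T)\setminus S$. Then $D(S)$ and $D(\overline S)$ partition the arcs of the core.

**Lemma 3.** *If some cycle of $T$ has an odd number of arcs in $S$, then $D(S)$ is strong. If $T$ is a cycle and $|S|$ is even, then $D(S)$ consists of two disjoint cycles.*

*Proof.* By following the matchings, a walk from $i$ to $j$ in $T$ lifts to two walks in $D(S)$. They start at the two vertices of $P_i$ and end at the two vertices of $P_j$. A lift switches between the letters $x$ and $y$ exactly at the arcs of $S$.

Hence a cycle through $i$ with an odd number of arcs in $S$ lifts to walks from $x_i$ to $y_i$ and from $y_i$ to $x_i$. Since $T$ is strong, lifting also shows that every vertex of $D(S)$ reaches $P_i$ and is reached from $P_i$. So $D(S)$ is strong.

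If $T$ is a cycle and $|S|$ is even, each of the two lifts of $T$ returns to its starting vertex. This gives the two cycles. ∎

### Constructing the decomposition

To *attach* a spare vertex $z\in V(H_i)$, choose arcs $hi$ and $ij$ of $T$. Give different colours to the two arcs from $P_h$ to $z$, and different colours to the two arcs from $z$ to $P_j$. These choices are free, and different spare vertices use different arcs. We attach every spare vertex. It then suffices to make the core vertices mutually reachable in each colour.

**Case 1: $T$ is not an odd cycle.** Take a cycle $C$ of $T$ and an arc $e$ of $C$.

- If $T=C$, then $C$ is even. Put $C'=C$ and $S=\{e\}$.
- Otherwise, take an arc $f\notin A(C)$ and a cycle $C'$ through $f$. Let $S$ be $\{e\}$ or $\{e,f\}$, whichever leaves an odd number of arcs of $C'$ outside $S$.

Now $C$ has exactly one arc in $S$, and $C'$ has an odd number of arcs in $\overline S$. By Lemma 3, both $D(S)$ and $D(\overline S)$ are strong. Colour one red and the other blue.

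**Case 2: $T$ is an odd cycle and $s\ge2$.** Colour all crossed matchings red and all parallel matchings blue. The red part of the core is strong by Lemma 3. The blue part consists of a cycle $X$ on the $x_i$ and a cycle $Y$ on the $y_i$. We need a blue path from $X$ to $Y$ and one from $Y$ to $X$.

A spare vertex can be attached so as to supply such a path in whichever direction we wish. So we are done if there are at least two spare vertices.

If there is exactly one, there is also a spare arc. Choose its ends as the pair in its part, colour it blue, and use the spare vertex for the opposite direction.

If there is none, take two spare arcs. They lie in different pairs or are opposite arcs in one pair. We can therefore label the pairs so that one goes from $X$ to $Y$ and the other from $Y$ to $X$. Colour both blue.

### The exceptions

Let $T$ be the odd cycle $12\cdots t1$, let $s\le1$, and suppose that $Q$ has a good decomposition. Every vertex has an in-arc and an out-arc of each colour. In particular,

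> $(*)$ if a vertex has only two out-arcs, their colours differ, and likewise for in-arcs.

We claim that, for a suitable choice of pairs, every block consists of a red and a blue perfect matching.

Suppose first that there is no spare vertex. View a block as an undirected 4-cycle. As there is at most one spare arc, $(*)$ shows that the colour changes at three or more of its four vertices. The number of changes around a cycle is even, so the colours alternate, as claimed.

Otherwise one part, say $H_2$, has three vertices, and there is no spare arc. By $(*)$, each vertex of $H_2$ has exactly one red in-neighbour, which lies in $P_1$. Both vertices of $P_1$ occur in this way, since each needs a red out-arc. So only one of the three 2-subsets of $V(H_2)$ has a common red in-neighbour. Likewise, only one has a common red out-neighbour. Choose as $P_2$ a 2-subset with neither property. The claim then holds for the two blocks at $P_2$, and it holds for the other blocks by $(*)$.

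By the claim, the two colours form $D(S)$ and $D(\overline S)$ on the core, for some $S$. Since $|S|+|\overline S|=t$ is odd, one of $|S|$ and $|\overline S|$ is even. By Lemma 3, one colour, say blue, forms two disjoint cycles on the core. Any further blue arcs form either the single spare arc or a single path of length two through the spare vertex. They cannot join the two cycles in both directions. Hence blue is not strong, a contradiction.

This proves Theorem 2, and with it Theorem 1. ∎

## 3. The product theorems

The *Cartesian product* $G\square H$ has vertex set $V(G)\times V(H)$. It has a copy of $G$ on each set $V(G)\times\{v\}$ and a copy of $H$ on each set $\{u\}\times V(H)$. The *strong product* $G\boxtimes H$ has, in addition, a *diagonal* arc $(u,v)(u',v')$ for each pair of arcs $uu'\in A(G)$ and $vv'\in A(H)$.

**Theorem 4.** *Let $G$ and $H$ be strong digraphs of order at least two. The following digraphs have good decompositions:*

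*(a) $G\boxtimes H$;*

*(b) $G\square H$, if $G$ and $H$ contain cycles of the same length;*

*(c) the Cartesian power $G^{\square k}$, for every $k\ge2$.*

Part (a) is [6, Theorem 3.7], proved there by induction on ear decompositions. Part (c) is [6, Theorem 3.4] without its hypothesis that arc-disjoint cycles cover $V(G)$.

*Proof of (a).* Colour the copies of $G$ red and the copies of $H$ blue. Fix $e_0\in A(G)$ and $f_0\in A(H)$. Colour the diagonal arc belonging to $(e,f)$ red if exactly one of $e=e_0$ and $f=f_0$ holds, and blue otherwise.

Each factor has at least two arcs, so every $f$ has a red diagonal arc and every $e$ has a blue one. Contracting the strong copies of $G$ in the red digraph therefore gives $H$, up to parallel arcs. Likewise, contracting the copies of $H$ in the blue digraph gives $G$. So both colours are strong. ∎

For the other two parts we use an extension lemma.

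**Lemma 5.** *Let $G$ and $H$ be strong, with $|V(H)|\ge2$. Let $G'$ be a strong subdigraph of $G$, possibly a single vertex. If $G'\square H$ has a good decomposition, then so does $G\square H$.*

*Proof.* If $G'$ is spanning, there is nothing to prove. Otherwise, an arc leaving $V(G')$ followed by a shortest path back gives a walk $z_0z_1\cdots z_{m+1}$ with $m\ge1$. Its ends lie in $G'$, and its inner vertices are distinct and lie outside $G'$. By induction, it suffices to extend the decomposition when this walk is added to $G'$.

Call $\{z_i\}\times V(H)$ *layer $i$*. Choose any walk $w_mw_{m-1}\cdots w_0$ in $H$, and colour the new arcs as follows.

- For $0\le i\le m$, the arcs from layer $i$ to layer $i+1$ are red, except that $(z_i,w_i)(z_{i+1},w_i)$ is blue.
- For $1\le i\le m$, the arcs inside layer $i$ are blue, except that $(z_i,w_i)(z_i,w_{i-1})$ is red.

Fix $1\le i\le m$. We check that, in each colour, every vertex of layer $i$ reaches layer $i+1$ and is reached from layer $i-1$.

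In red, one arc suffices, except when leaving $(z_i,w_i)$ or entering $(z_i,w_{i-1})$. Both exceptions are covered by the red walk
$$(z_{i-1},w_i),\ (z_i,w_i),\ (z_i,w_{i-1}),\ (z_{i+1},w_{i-1}).$$

In blue, the layer is entered at $w_{i-1}$ and left at $w_i$. In $H$, no path starting at $w_{i-1}$ or ending at $w_i$ uses the arc $w_iw_{i-1}$. So within the layer there are blue paths from the entry to every vertex, and from every vertex to the exit.

Thus, in each colour, every new vertex reaches $G'\square H$ and is reached from it. ∎

*Proof of (b) and (c).* We first recall the decomposition of $\vec C_n\square\vec C_n$ from [6, Lemma 3.1]. The vertex set is $\mathbb Z_n^2$, and each arc adds $(1,0)$ or $(0,1)$. Let the red arc from $(a,b)$ add $(0,1)$ if $a+b=0$, and $(1,0)$ otherwise. Colour the other arc blue.

Every step increases $a+b$ by one. Any $n$ consecutive red steps add $(-1,1)$, and any $n$ consecutive blue steps add $(1,-1)$. So, from any starting vertex, following either colour visits every vertex. The decomposition is therefore good.

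Applying Lemma 5 once to each factor gives (b), and in particular (c) for $k=2$. For larger $k$, apply Lemma 5 inductively with $H=G^{\square(k-1)}$ and $G'$ a single vertex. ∎
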